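\documentclass[letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\CS}{C_{\mathrm{S}}}
\newcommand{\RS}{R_{\mathrm{S}}}
\newcommand{\rK}{r_{\mathrm{K}}}
\newcommand{\RF}{\mathsf{F}}
\newcommand{\tRF}{\tilde{\mathsf{F}}}
\newcommand{\RK}{\mathsf{K}}
\newcommand{\RO}{\mathsf{O}}
\newcommand{\RQ}{\mathsf{Q}}
\newcommand{\RU}{\mathsf{U}}
\newcommand{\RW}{\mathsf{W}}
\newcommand{\RX}{\mathsf{X}}
\newcommand{\RY}{\mathsf{Y}}
\newcommand{\RZ}{\mathsf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\utag}[2]{\overset{\text{(#1)}}{#2}}

\title{Rate-limited secret key agreement for hypergraphical sources:
a proof by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

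\begin{document}
\maketitle

\begin{abstract}
Chan (2019) showed that the secrecy capacity of a hypergraphical source
under a limit on the total public discussion rate is the value of a
linear program. This work gives a short, self-contained proof. The
converse reads a feasible point of the program directly off an
arbitrary scheme, by applying the chain rule once over the edges and
once over the messages. It needs no single-letterization, optimization
over auxiliary random variables, duality or lamination. The full
statement is recovered, including helpers, interaction, private
randomization, wiretapper's side information and polynomial-time
computability. The same proof gives the capacity under a separate rate
limit for every user, a case that Chan left open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the secret key agreement problem of \cite{maurer93,ahlswede93}, two
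users turn correlated observations into a common key by talking over a
channel that a wiretapper can hear. Limits on the discussion rate were
introduced in \cite{csiszar00}. The model with many users and helpers is
due to \cite{csiszar04}, which found the largest key rate, or secrecy
capacity, for unlimited discussion. Under a rate limit, the known
characterizations for general sources involve unboundedly many rounds
even for two users \cite{tyagi13,liu17}.

More is known for hypergraphical sources \cite{chan10md}, in which
groups of users share independent random variables. For the pairwise
independent network (PIN) model \cite{nitinawarat10} without helpers,
the capacity under a total rate limit was found in
\cite{chan17isit,chan19lamination}. Individual rate limits were treated
for trees in \cite{chan17isit} and for minimally connected hypergraphs
in \cite{zhou18}. For arbitrary hypergraphs, \cite{mukherjee16} used
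decremental secret key agreement \cite{chan16isit} to bound the
discussion needed for a key of maximum rate, and conjectured that the
bound is tight. Chan \cite[Theorem~2 and Corollary~2]{chan19} proved
this, and determined the whole trade-off between key rate and total
discussion rate.

The proof in \cite{chan19}, the only one we know of, has four stages.
First, a bound for general sources is single-letterized in terms of an
auxiliary random variable. Second, the bound is dualized over fractional
covers to remove private randomization. Third, the optimal auxiliary
variable is identified by another use of duality together with Edmonds'
greedy algorithm. Finally, a tightness criterion matches the result with
compressed secret key agreement \cite{chan17cska}.

In this work, we replace these stages by one direct argument. Each edge
is given a weight equal to the information that the key and the
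discussion carry about it, conditioned on the earlier edges. These
weights and the conditional entropies of the messages already satisfy
the constraints of the linear program. Private randomization is covered
by treating it as an edge with one endpoint. The users' rates are never
merged in the argument, so it also settles the case of individual rate
limits raised in \cite[Section~V]{chan19}.

We remark that the ingredients are known. The accounting of messages is
that of the converse in \cite{csiszar04}. The edge weights are a greedy
vector in the sense of \cite{edmonds70}, the primal counterpart of the
lamination technique of \cite{chan19lamination}. The closest argument is
that of Han et al.\ \cite{han21}, who use chain-rule weights on edges
and messages to bound the communication for common randomness generation
by a linear program, in a model with unlimited edge randomness and no
secrecy requirement.\footnote{This description of \cite{han21} is from
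memory. None of its results is used here.} Our contribution is to show
that such weights, taken for the key and the discussion jointly, give
the entire converse. The achieving scheme is the decremental one of
\cite{chan16isit,mukherjee16}. To keep the paper self-contained, we
realize it with Elias' extraction of random bits \cite{elias72} and the
standard linear constructions for omniscience and keys
\cite{nitinawarat10,chan11itw,courtade14}; see also
\cite[Lemma~1]{mukherjee26}.

Section~\ref{sec:problem} sets up the problem and
Section~\ref{sec:results} states the results.
Section~\ref{sec:reduction} recovers the single-letter expressions of
\cite{chan19}, and Section~\ref{sec:challenges} explains where the
method stops. The longer proofs are in the appendices.

\section{Problem formulation}
\label{sec:problem}

We use the model of \cite{csiszar04,chan19}. Logarithms are to base $2$.
For a vector $v$ and a set $T$ of its indices, $v(T):=\sum_{t\in T}v_t$.

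Let $V$ be a finite set of users, $E$ a finite set of edges, and
$\xi(e)\subseteq V$ the non-empty set of endpoints of $e\in E$. The
edges carry independent random variables $\RX_e$ with finite alphabets
$X_e$. The \emph{hypergraphical source} is
\[
  \RZ_i:=(\RX_e\mid i\in\xi(e)),\qquad i\in V.
\]
The users in a given set $A\subseteq V$ are \emph{active}, and the others
are \emph{helpers}. We assume $|A|\geq2$, since a lone active user can
generate a key of any rate privately.

User $i$ holds $n$ i.i.d.\ samples $\RZ_i^n$ and a private, possibly
continuous, random variable $\RU_i$. The $\RU_i$ are independent of each
other and of the source. The discussion $\RF$ is a finite sequence of
finitely valued messages, of which the $j$th is sent by user $i_j$ and
has the form
\begin{equation}
  \tRF_j=f_j(\RU_{i_j},\RZ_{i_j}^n,\tRF^{j-1}).\label{eq:msg}
\end{equation}
The number of messages may grow with $n$. The messages of user $i$
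together form $\RF_i$, with alphabet $F_i$. The key $\RK$ has a finite
alphabet $K$. As $n\to\infty$, it must satisfy
\begin{align}
  \Pr\{\RK=\phi_a(\RU_a,\RZ_a^n,\RF)\ \ \forall a\in A\}&\to1,
  \label{eq:recover}\\
  \log|K|-H(\RK\mid\RF)&\to0,\label{eq:secrecy}
\end{align}
for some decoders $\phi_a$. Such a scheme achieves the key rate $\rK$
with discussion rates $r_V\in\mathbb{R}_+^V$ if
\[
  \liminf_{n\to\infty}\frac{\log|K|}{n}\geq\rK,\qquad
  \limsup_{n\to\infty}\frac{\log|F_i|}{n}\leq r_i\quad\forall i\in V.
\]
The \emph{secrecy capacity} $\CS(r_V)$ is the supremum of these key
rates. The capacity under a total rate limit and the
\emph{communication complexity} are
\begin{align*}
  \CS(R)&:=\sup\{\CS(r_V)\mid r(V)\leq R\},\\
  \RS(\rK)&:=\inf\{R\geq0\mid\CS(R)\geq\rK\}.
\end{align*}
Minima and infima over the empty set are $+\infty$.

One may also give the wiretapper the edges in a set
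$\tilde E\subseteq E$ and the sources of a set $D\subseteq V\setminus A$
of \emph{untrusted helpers}. The entropy in \eqref{eq:secrecy} is then
further conditioned on $(\RX_{\tilde E}^n,\RZ_D^n)$. We take
$\tilde E=D=\emptyset$ except in Proposition~\ref{pro:wiretap}.

\section{Main results}
\label{sec:results}

The converse rests on one consequence of the chain rule.

\begin{lemma}
\label{lem:chain}
Let $\RY_e$, for $e$ in a finite ordered set $J$, be independent random
variables, and let $\RW$ be jointly distributed with them. Put
$w_e:=I(\RW\wedge\RY_e\mid\RY_{<e})$. Then
\[
  w(T)\leq I(\RW\wedge\RY_T\mid\RY_{J\setminus T})
  \qquad\forall T\subseteq J,
\]
with equality for $T=J$.
\end{lemma}

\begin{IEEEproof}
For $e\in T$, the variable $\RY_e$ is independent of
$(\RY_{<e},\RY_{J\setminus T})$. Hence
\begin{align*}
  w_e=I(\RW,\RY_{<e}\wedge\RY_e)
  &\leq I(\RW,\RY_{<e},\RY_{J\setminus T}\wedge\RY_e)\\
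  &=I(\RW\wedge\RY_e\mid\RY_{<e},\RY_{J\setminus T}),
\end{align*}
with equality if $T=J$. Sum over $e\in T$ using the chain rule.
\end{IEEEproof}

To state the capacity, define
\begin{align*}
  \cB&:=\{B\subseteq V\mid B\neq\emptyset,\ B\nsupseteq A\},\\
  E(B)&:=\{e\in E\mid\xi(e)\subseteq B\},\\
  \cH&:=\{x\in\mathbb{R}^E\mid 0\leq x_e\leq H(\RX_e)\ \ \forall e\in E\}.
\end{align*}
Thus $E(B)$ consists of the edges that no user outside $B$ observes. Let
$\cP$ be the polyhedron of pairs $(x,s)\in\cH\times\mathbb{R}^V$ with
\begin{equation}
  s(B)\geq x(E(B))\qquad\forall B\in\cB.\label{eq:cut}
\end{equation}
Every singleton belongs to $\cB$, so $s\geq0$ on $\cP$.

\begin{theorem}
\label{thm:main}
For every hypergraphical source and $r_V\in\mathbb{R}_+^V$,
\begin{equation}
  \CS(r_V)=\max\{x(E)-s(V)\mid(x,s)\in\cP,\ s\leq r_V\}.
  \label{eq:main}
\end{equation}
\end{theorem}

\begin{IEEEproof}
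See Appendix~\ref{app:main}.
\end{IEEEproof}

Here $x_e$ is the rate at which edge $e$ is used, and $s_i$ is the rate
at which user $i$ speaks. The achieving scheme reduces each edge to
about $nx_e$ bits, lets the active users recover all these bits from
linear messages, and keeps the undisclosed part as the key. Decremental
secret key agreement with linear discussion is therefore optimal, and
neither interaction nor private randomization is needed.

The linear programs of \cite[Corollary~2]{chan19} follow. Let $\Lambda$
be the set of \emph{fractional partitions}, that is, of maps
$\lambda:\cB\to\mathbb{R}_+$ with $\sum_{B\ni i}\lambda(B)=1$ for all
$i\in V$. Put
\[
  \rho(x):=\max_{\lambda\in\Lambda}\sum_{B\in\cB}\lambda(B)\,x(E(B)).
\]

\begin{corollary}
\label{cor:total}
For $R,\rK\geq0$,
\begin{align}
  \CS(R)&=\max_{(x,s)\in\cP:\ s(V)\leq R}\ x(E)-s(V)\label{eq:CSR1}\\
        &=\max_{x\in\cH:\ \rho(x)\leq R}\ x(E)-\rho(x),\label{eq:CSR2}\\
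  \RS(\rK)&=\min_{x\in\cH:\ x(E)-\rho(x)\geq\rK}\ x(E)-\rK.\label{eq:RS}
\end{align}
Given the entropies and rates as rational numbers, $\CS(r_V)$, $\CS(R)$
and $\RS(\rK)$ can be computed in polynomial time.
\end{corollary}

\begin{IEEEproof}
See Appendix~\ref{app:total}.
\end{IEEEproof}

The conjecture of \cite{mukherjee16} is \eqref{eq:RS} with $A=V$ and
$\rK$ equal to the unconstrained capacity. The extension in
\cite[Proposition~1]{chan19} also holds, now for individual rates as
well.

\begin{proposition}
\label{pro:wiretap}
With side information $\RX_{\tilde E}$ and untrusted helpers $D$, the
capacities $\CS(r_V)$ and $\CS(R)$ equal those of the source, without
side information, obtained by deleting the users in $D$ and the edges in
\[
  E_0:=\tilde E\cup\{e\in E\mid\xi(e)\cap D\neq\emptyset\}.
\]
\end{proposition}

\begin{IEEEproof}
Besides $\RF$, the wiretapper knows exactly $\RX_{E_0}^n$. A scheme for
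the smaller source is independent of $\RX_{E_0}^n$, so it remains
secure.

Conversely, condition every entropy and mutual information in
Appendix~\ref{app:converse} on $\RX_{E_0}^n$. The variables $\RY_e$
defined there stay independent, and those with $e\in E_0$ become
constant. Every step thus remains valid, and we obtain a feasible
$(x,s)$ for \eqref{eq:main} with value at least $\rK$ and with $x_e=0$
on $E_0$. The constraints \eqref{eq:cut} with $B\cap D=\emptyset$ are
then those of the smaller source. Dropping the non-negative coordinates
$s_i$ for $i\in D$ does not lower the value, so
Theorem~\ref{thm:main} for the smaller source completes the proof.
\end{IEEEproof}

\section{Reduction to the single-letter expressions}
\label{sec:reduction}

In \cite[Theorem~2]{chan19}, the result is phrased as the tightness of
bounds involving an auxiliary random variable $\RW$, with an explicit
optimal choice of $\RW$. This form also follows from
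Lemma~\ref{lem:chain}. For $\RW$ jointly distributed with $\RZ_V$, write
\begin{align*}
  g_{\RW}(B)&:=I(\RW\wedge\RZ_B\mid\RZ_{V\setminus B}),\\
  \rho(\RW)&:=\max_{\lambda\in\Lambda}\sum_{B\in\cB}\lambda(B)\,g_{\RW}(B),
\end{align*}
so that $g_{\RW}(V)=I(\RW\wedge\RZ_V)$. For $x\in\cH$, let $\RW_x$
consist of bits $\RQ_e$, $e\in E$, together with those $\RX_e$ for which
$\RQ_e=1$. The bits are independent of each other and of the source, and
$\Pr\{\RQ_e=1\}=x_e/H(\RX_e)$, with $0/0:=0$.

\begin{proposition}
\label{pro:aux}
For hypergraphical sources,
\begin{align*}
  \CS(r_V)&=\max_{\substack{\RW,\ s\leq r_V:\\
     s(B)\geq g_{\RW}(B)\ \forall B\in\cB}} g_{\RW}(V)-s(V),\\
  \CS(R)&=\max_{\RW:\ \rho(\RW)\leq R}\ g_{\RW}(V)-\rho(\RW),\\
  \RS(\rK)&=\min_{\RW:\ g_{\RW}(V)-\rho(\RW)\geq\rK}\ g_{\RW}(V)-\rK.
\end{align*}
Each program, when feasible, has an optimal solution with $\RW=\RW_x$
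for some $x\in\cH$.
\end{proposition}

\begin{IEEEproof}
For a hypergraphical source and any $B\subseteq V$,
\[
  g_{\RW}(B)=I(\RW\wedge\RX_{E(B)}\mid\RX_{E\setminus E(B)}).
\]
For $\RW=\RW_x$, this equals $x(E(B))$ by independence across edges.
Restricted to the $\RW_x$, the three programs are therefore
\eqref{eq:main}, \eqref{eq:CSR2} and \eqref{eq:RS}.

Given any $\RW$, Lemma~\ref{lem:chain} with $\RY_e=\RX_e$ provides
$x\in\cH$ with $x(E)=g_{\RW}(V)$ and $x(E(B))\leq g_{\RW}(B)$ for all
$B$. Replacing $\RW$ by $\RW_x$ thus preserves feasibility and does not
worsen any of the objectives.
\end{IEEEproof}

\section{Challenges}
\label{sec:challenges}

The converse needs one family of independent variables such that every
user observes a subfamily. A finite linear source need not have a basis
of this kind, and \cite[Section~V]{chan19} gives one for which the
single-letter bound is loose. The present method does not decide whether
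linear discussion is optimal for such sources. The upper bound for
general sources in \cite[Theorem~1]{chan19} is neither used nor reproved
here.

\appendices

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\subsection{Converse}
\label{app:converse}

Take a scheme achieving $\rK$ with discussion rates $r_V$, and fix $n$.
Enlarge $E$ to $\bar E$ by adding, for each user $i$, an edge $\ell_i$
whose only endpoint is $i$. Put $\RY_{\ell_i}:=\RU_i$, and
$\RY_e:=\RX_e^n$ for $e\in E$. These variables are independent. With
$\bar E(B):=E(B)\cup\{\ell_i\mid i\in B\}$, the users outside $B$
initially hold exactly $\RO_B:=\RY_{\bar E\setminus\bar E(B)}$.

Order $\bar E$ arbitrarily and define
\begin{align*}
  x_e&:=\tfrac1n I(\RK,\RF\wedge\RY_e\mid\RY_{<e}), && e\in\bar E,\\
  t_i&:=\tfrac1n\sum_{j:\,i_j=i}H(\tRF_j\mid\tRF^{j-1}), && i\in V,\\
  \delta&:=\tfrac1n\max_{a\in A}H(\RK\mid\RU_a,\RZ_a^n,\RF).
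\end{align*}
All are finite because $\RK$ and $\RF$ are finitely valued. Clearly
$x_E\in\cH$. By the chain rule, $nt(V)=H(\RF)$ and
$nt_i\leq H(\RF_i)\leq\log|F_i|$.

For $B\in\cB$,
\begin{align}
  n\,x(\bar E(B))&\utag{a}{\leq}H(\RK,\RF\mid\RO_B)\notag\\
  &\utag{b}{\leq}H(\RF\mid\RO_B)+n\delta
  \utag{c}{\leq}n\,t(B)+n\delta.\label{eq:c1}
\end{align}
Here (a) is Lemma~\ref{lem:chain} with $\RW=(\RK,\RF)$, and (b) holds
because some active user lies outside $B$. For (c), expand
$H(\RF\mid\RO_B)=\sum_jH(\tRF_j\mid\tRF^{j-1},\RO_B)$. The terms with
$i_j\notin B$ vanish by \eqref{eq:msg}, and removing $\RO_B$ from the
others can only increase them.

The equality case of the lemma gives
\begin{align}
  n\,x(\bar E)-n\,t(V)
  &=H(\RK,\RF)-H(\RK,\RF\mid\RY_{\bar E})-H(\RF)\notag\\
  &\geq H(\RK\mid\RF)-n\delta,\label{eq:c2}
\end{align}
since $\RF$ is a function of $\RY_{\bar E}$.

Now set $s_i:=t_i-x_{\ell_i}\leq\frac1n\log|F_i|$ and
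$k:=\frac1n\log|K|$. By \eqref{eq:secrecy}, the inequalities
\eqref{eq:c1} and \eqref{eq:c2} become
\begin{align}
  s(B)&\geq x(E(B))-\delta\qquad\forall B\in\cB,\label{eq:c3}\\
  x(E)-s(V)&\geq k-\delta-o(1).\label{eq:c4}
\end{align}

It remains to let $n\to\infty$. Taking $B=\{i\}$ in \eqref{eq:c3} gives
$s_i\geq-\delta$, so $k\leq H(\RX_E)+(|V|+1)\delta+o(1)$ by
\eqref{eq:c4}. By \eqref{eq:recover} and Fano's inequality,
$\delta\leq\frac1n+o(1)\,k$. Together these show that $k$ is bounded and
$\delta\to0$. The sequence $(x_E,s)$ is then bounded, and any limit
point of it is feasible for \eqref{eq:main} with value at least $\rK$.
\hfill\IEEEQED

\subsection{Achievability}

Take $(x,s)\in\cP$ with $s\leq r_V$, and $0<\epsilon<1$. Put
\[
  b_e:=\lfloor(1-\epsilon)nx_e\rfloor,\qquad
  m_i:=\lceil ns_i\rceil+|V|.
\]
By \eqref{eq:cut}, $m(B)\geq b(E(B))+|V|$ for all $B\in\cB$.

\emph{Reducing the edges.} The endpoints of $e$ compute a string
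$\RX'_e\in\mathbb{F}_2^{b_e}$ from $\RX_e^n$ such that
\begin{equation}
  b_e-H(\RX'_e)\to0.\label{eq:uniform}
\end{equation}
This is trivial if $x_e=0$. Otherwise $h:=H(\RX_e)>0$. Cut each type
class in $X_e^n$ into blocks of $2^{b_e}$ sequences and a smaller
remainder. Let $\RX'_e$ be the position of $\RX_e^n$ in its block, or
$0$ if $\RX_e^n$ falls in a remainder. Let $p$ be the probability of the
latter event. Off this event $\RX'_e$ is uniform, so
$H(\RX'_e)\geq(1-p)b_e$. There are at most $(n+1)^{|X_e|}$ types, and
hence, with $\theta:=2^{-(1-\epsilon/2)nh}$,
\[
  p\leq\Pr\{P_{\RX_e^n}(\RX_e^n)>\theta\}+(n+1)^{|X_e|}\,2^{b_e}\theta.
\]
Both terms are exponentially small in $n$, the first by Hoeffding's
inequality and the second because $b_e\leq(1-\epsilon)nh$. This proves
\eqref{eq:uniform}.

\emph{Discussion.} For $y\in\prod_{e\in E}\mathbb{F}_2^{b_e}$, let
$y_{[i]}$ be its part on the edges at user $i$. User $i$ sends
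$\RF_i:=M_i\RX'_{[i]}$, where $M_i$ is a binary matrix with $m_i$ rows.
Call $y\neq0$ \emph{bad} if $M_iy_{[i]}=0$ for all $i\in V$ and
$y_{[a]}=0$ for some $a\in A$. If no vector is bad, then by linearity
every active user can recover $\RX'_E$ without error.

Draw the matrices independently and uniformly. If $y\neq0$ has
$y_{[a]}=0$ for some $a\in A$, then $B:=\{i\mid y_{[i]}\neq0\}$ belongs
to $\cB$, and $y$ vanishes outside $E(B)$. A given $B$ thus arises from
at most $2^{b(E(B))}$ vectors, each of which is bad with probability
$2^{-m(B)}$. The expected number of bad vectors is at most
\[
  \sum_{B\in\cB}2^{b(E(B))-m(B)}\leq|\cB|\,2^{-|V|}<1,
\]
so we can fix matrices for which there is none.

\emph{Key.} The discussion is a linear function of $\RX'_E$, of some
rank $q\leq m(V)$. Choose $b(E)-q$ further linear forms that complete
the rank to $b(E)$, and let $\RK$ be their values at $\RX'_E$. Every
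active user can compute $\RK$. The pair $(\RK,\RF)$ determines $\RX'_E$,
and $H(\RF)\leq q$. Hence
\begin{align*}
  \log|K|-H(\RK\mid\RF)&=b(E)-q-H(\RX'_E)+H(\RF)\\
  &\leq\sum_{e\in E}\bigl[b_e-H(\RX'_e)\bigr],
\end{align*}
which tends to $0$ by \eqref{eq:uniform}. User $i$ speaks at rate
$\lim m_i/n=s_i\leq r_i$, and the key rate is at least
$(1-\epsilon)x(E)-s(V)$. Letting $\epsilon\to0$ completes the proof.
\hfill\IEEEQED

\section{Proof of Corollary~\ref{cor:total}}
\label{app:total}

Maximizing \eqref{eq:main} over $r_V$ with $r(V)\leq R$ gives
\eqref{eq:CSR1}. For fixed $x\in\cH$, the least $s(V)$ subject to
\eqref{eq:cut} is $\rho(x)$ by linear programming duality
\cite{schrijver86}. This gives \eqref{eq:CSR2}, and therefore
\[
  \RS(\rK)=\min\{\rho(x)\mid x\in\cH,\ x(E)-\rho(x)\geq\rK\}.
\]
The functions $x(E)$ and $\rho(x)$ are non-negative and positively
homogeneous. A feasible $x$ can thus be scaled down until
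$x(E)-\rho(x)=\rK$ without increasing either of them. At such a point
$\rho(x)=x(E)-\rK$, which proves \eqref{eq:RS}.

For the computation, it suffices to describe $\cP$ by polynomially many
variables and constraints. Let $x,s\geq0$, fix $a\in A$, and consider
the edges in $E_a:=E(V\setminus\{a\})$. By the supply--demand form of
Hall's theorem \cite{gale57}, there exist numbers $f^a_{ei}\geq0$, for
$e\in E_a$ and $i\in\xi(e)$, with
\begin{equation}
  \sum_{i\in\xi(e)}f^a_{ei}=x_e\ \ \forall e\in E_a,\qquad
  \sum_{e\in E_a:\,i\in\xi(e)}f^a_{ei}\leq s_i\ \ \forall i\neq a,
  \label{eq:flow}
\end{equation}
if and only if $x(T)\leq s\bigl(\bigcup_{e\in T}\xi(e)\bigr)$ for all
$T\subseteq E_a$. The last condition is equivalent to \eqref{eq:cut} for
all $B\subseteq V\setminus\{a\}$: take $T=E(B)$ in one direction, and
$B=\bigcup_{e\in T}\xi(e)$ in the other. Hence $\cP$ is described by
$x\in\cH$, $s\geq0$ and \eqref{eq:flow} for every $a\in A$. Then
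\eqref{eq:main}, \eqref{eq:CSR1} and
\[
  \RS(\rK)=\min\{s(V)\mid(x,s)\in\cP,\ x(E)-s(V)\geq\rK\}
\]
are linear programs of polynomial size, and so are solvable in
polynomial time \cite{schrijver86}.
\hfill\IEEEQED

\end{document}
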